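\documentclass[10pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cHs}{\mathcal H_S^{\mathrm{stab}}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\co}[1]{{\langle #1\rangle}}
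\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\cone}{C}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\cy}{cy}

\title{Poset embeddings and Betti numbers without $z$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caviglia and Kummini proved that if an embedding of the Hilbert functions of a standard graded algebra $R$ maximizes graded Betti numbers, then the induced embedding for $S=R[z]/(z^t)$ does so among $z$-stable ideals. We prove the inequality for all $S$-ideals, over algebraically closed fields of every characteristic, under a nilpotence condition on the linear forms of $R$. For algebras defined by monomials the field is arbitrary, and the condition holds exactly when the induced embedding is defined on all Hilbert functions. We show by example that, for general $R$, the latter property does not suffice. We also extend the theorem to complexes of ideals and to the infinite resolutions over $S$. As a corollary, over a Clements--Lindstr\"om ring and any field, the Betti numbers of a quotient $J/I$ of two ideals are bounded by those of the quotient of their lex ideals.
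\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a standard graded algebra over a field $\Bbbk$, and let $\cH_R$ be the set of Hilbert series of graded $R$-ideals, ordered coefficientwise. An \emph{embedding}, in the sense of G.~Caviglia and M.~Kummini~\cite{CK13}, assigns to each $H\in\cH_R$ an ideal with Hilbert series $H$, in such a way that larger series receive larger ideals. We study when the ideals so chosen have the largest graded Betti numbers, and how this property passes from $R$ to $S=R[z]/(z^t)$.

The basic examples are given by lex-segment ideals. In a polynomial ring they maximize Betti numbers, by the work of A.~M.~Bigatti~\cite{Big93}, H.~A.~Hulett~\cite{Hul93} and K.~Pardue~\cite{Par96}. They also give an embedding for the Clements--Lindstr\"om rings $\Bbbk[x_1,\dots,x_n]/(x_1^{e_1},\dots,x_n^{e_n})$, where $2\le e_1\le\dots\le e_n\le\infty$~\cite{CL69}. For these rings J.~Mermin and S.~Murai~\cite{MM11}, extending~\cite{MPS08}, proved that lex ideals have the largest Betti numbers over the polynomial ring. Murai and I.~Peeva~\cite{MP12} proved the same for Betti numbers over the quotient ring, in characteristic zero. The lex-plus-powers conjecture, which concerns arbitrary regular sequences, has recently been proved in characteristic zero~\cite{OAI26}.

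For an arbitrary algebra $R$, the known result is the extension theorem of Caviglia and Kummini~\cite[Theorem~3.1]{CK14}. It says that if an embedding for $R$ maximizes Betti numbers over the polynomial ring presenting $R$, then the induced embedding for $S$ does so \emph{among $z$-stable ideals}. They deduce the inequality for all ideals in two cases. One is $t=\infty$. In the other, $R$ is defined by monomials that include the $t$th powers of the variables, and $\Bbbk$ contains a primitive $t$th root of unity. Caviglia and E.~Sbarra~\cite{CS14} applied this to Shakin rings, and C.~Jamroz and G.~Sosa~\cite{JS15} removed the restriction on the characteristic for those rings.

We use the following notation. All ideals are graded. We write $R=A/\fa$, where $A$ is a polynomial ring and $\fa_1=0$, and we put $B=A[z]$. By $Q$ we denote any graded ring $A/\mathfrak q$ with $\mathfrak q\subseteq\fa$; the main cases are $Q=A$ and $Q=R$. We assume that $2\le t\le\infty$, with $z^\infty=0$. The letter $\fm$ denotes a homogeneous maximal ideal. For a complex $M$ of graded $Q$-modules we set
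\[
H_M=\sum_{i,j}\dim_\Bbbk(M_i)_j\,s^iT^j,\qquad
\beta^Q_{i,j}(M)=\dim_\Bbbk\tor^Q_i(M,\Bbbk)_j,\qquad
P^Q_M=\sum_{i,j}\beta^Q_{i,j}(M)\,s^iT^j .
\]
Here $\tor^Q(M,\Bbbk)$ is the homology of $F\otimes_QM$, where $F$ is the minimal $Q$-free resolution of $\Bbbk$. Modules are regarded as complexes in homological degree zero, and $\preccurlyeq$ compares series coefficientwise.

Our main result, Theorem~\ref{thm:main}, improves the extension theorem in two directions. First, it applies to all $S$-ideals when $R$ satisfies a nilpotence condition $(\mathrm N_t)$, for instance when $R_1$ is spanned by forms $l$ with $l^t=0$. The ring need not be defined by monomials, and the characteristic may divide $t$. Second, it has a version for Betti numbers over $S$ itself. The literal analogue of the extension theorem is false there (Remark~\ref{rem:total}), and we show that the property that is inherited is extremality for \emph{complexes} of ideals. For Clements--Lindstr\"om rings over any field we obtain sharp bounds for the Betti numbers of all modules $J/I$. They contain the theorems of Mermin--Murai and Murai--Peeva; see Corollary~\ref{cor:CL}.

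The best statement one could hope for is that the inequality of~\cite{CK14} holds for all $S$-ideals whenever it makes sense, that is, whenever every Hilbert function of an $S$-ideal is attained by a $z$-stable ideal. We prove this, over every field, for algebras defined by monomials and for monomial quotients of quadratic toric rings (Corollary~\ref{cor:monomial}). We show that it is false in general (Theorem~\ref{thm:counter}). We do not obtain a necessary and sufficient condition for arbitrary $R$. Remark~\ref{rem:house} answers, in the negative, a question from~\cite{CK13,CK14}.

The proofs build on earlier ideas. Alternating distractions with initial ideals goes back to Pardue~\cite{Par96}, and the distraction of $z^t$ by roots of unity is used in~\cite{MM11,CK13}. That distraction can fix an unstable ideal when the characteristic divides $t$. We distract instead only an interval of powers of $z$, chosen according to the ideal. This produces an error term, which turns out not to affect Betti numbers. For $z$-stable ideals we follow the plan of~\cite{CK14}, which decomposes by powers of $z$ and applies a restriction theorem. For complexes this has to be supplemented by estimates for the ranks of differentials.

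\section{Embeddings}

We recall the construction of~\cite{CK13}. If $\epsilon$ is an embedding, we write $\epsilon(I)$ for $\epsilon(H_I)$. An $S$-ideal is \emph{multigraded} if it has the form $J=\bigoplus_{0\le i<t}J_{\co i}z^i$ with $R$-ideals $J_{\co0}\subseteq J_{\co1}\subseteq\cdots$. It is \emph{$z$-stable} if moreover $\fm J_{\co i}\subseteq J_{\co{i-1}}$ for $0<i<t$. Let $\cHs$ be the set of Hilbert series of $z$-stable ideals.

\begin{theorem}[{\cite[Section~3]{CK13}; see also \cite[Theorem~2.1 and Remark~2.3]{CK14}}]\label{thm:CK}
An embedding $\epsilon_R$ of $\cH_R$ induces an order-preserving map $\epsilon_S$ from $\cHs$ to the set of $S$-ideals, with the following properties.
\begin{enumerate}
\item If $J$ is $z$-stable and $L=\epsilon_S(J)$, then $L$ is $z$-stable, $H_L=H_J$, and each $L_{\co i}$ is in the image of $\epsilon_R$.
\item For such $J$ and $L$, one has $H_{J+(z^i)}\succcurlyeq H_{L+(z^i)}$ for $0\le i<t$.
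\item For each $d$, the subspaces $L_d$ and $S_1L_{d-1}$ of $S_d$, where $L$ runs over the image of $\epsilon_S$, form a chain.
\end{enumerate}
\end{theorem}

The subspaces in (iii) are the \emph{segments} of~\cite{CK13}. Taking $i=1$ and $i=t-1$ in (ii), we get
\begin{equation}\label{eq:ends}
L_{\co0}\subseteq\epsilon_R(J_{\co0})\qquad\text{and, if $t$ is finite,}\qquad \epsilon_R(J_{\co{t-1}})\subseteq L_{\co{t-1}} .
\end{equation}

\begin{definition}
Let $(K,\partial)$ be a finite-dimensional complex of $\Bbbk$-vector spaces with a basis $\{e_a\}$, where $e_a$ has homological degree $|a|\ge0$. A \emph{complex of $R$-ideals} on $K$ is a subcomplex of $R\otimes_\Bbbk K$ of the form $\cI=\bigoplus_aI^ae_a$, where the $I^a$ are ideals. The condition for being a subcomplex is that $I^a\subseteq I^b$ whenever $e_b$ occurs in $\partial e_a$. Hence $\epsilon_R(\cI)=\bigoplus_a\epsilon_R(I^a)e_a$ is again a complex of ideals.

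We call $\epsilon_R$ \emph{extremal over $Q$} if $P^Q_{R/I}\preccurlyeq P^Q_{R/\epsilon_R(I)}$ for every ideal $I$. We call it \emph{totally extremal over $Q$} if $P^Q_{\cI}\preccurlyeq P^Q_{\epsilon_R(\cI)}$ for every complex of ideals $\cI$.
\end{definition}

An inclusion $I\subseteq I'$ is a two-term complex of ideals with the same Betti numbers as $I'/I$. So a totally extremal embedding is extremal. More generally, if $\cI\subseteq\cI'$ are complexes of ideals on $K$, then the mapping cone $\cone(\cI,\cI')$ of the inclusion is a complex of ideals, and $\epsilon_R$ commutes with forming it.

Let $S'$ be $Q[z]$ or $S$, and let $\cJ$ and $\cJ'$ be complexes of $S$-ideals on the same $K$. We say that $\cJ'$ \emph{dominates} $\cJ$ over $S'$ if $H_{J'^a}=H_{J^a}$ for all $a$ and $P^{S'}_{\cJ}\preccurlyeq P^{S'}_{\cJ'}$.

\begin{remark}\label{rem:initial}
Suppose that $S'$ and $S$ carry compatible gradings by an additional weight. Let $\In(J)$ be the span of the parts of lowest weight of the elements of $J$. Then $\In(\cJ)=\bigoplus_a\In(J^a)e_a$ dominates $\cJ$. Indeed, the minimal $S'$-free resolution $G$ of $\Bbbk$ is graded by weight, and $G\otimes\In(\cJ)$ is the associated graded complex of $G\otimes\cJ$ for a filtration that is finite in each degree. The same holds for $R$-ideals.
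\end{remark}

\begin{definition}
Let $t$ be finite. We say that $R$ satisfies $(\mathrm N_t)$ if there are a basis $x_1,\dots,x_n$ of $R_1$ and integers $2\le e_r\le t$ such that
\[
x_r^{e_r}\in(x_1,\dots,x_{r-1})^{e_r-1}\qquad\text{for } 1\le r\le n .
\]
\end{definition}

Such a ring is Artinian. The condition holds, for example, if for each $r$ either $x_r^t=0$ or $x_r^2\in(x_1,\dots,x_{r-1})$.

\section{Graded Betti numbers}

The following is our main result.

\begin{theorem}\label{thm:main}
Let $S=R[z]/(z^t)$, and let $\epsilon_R$ be an embedding of $\cH_R$. If $t$ is finite, suppose that $R$ satisfies $(\mathrm N_t)$ and that $X^m-1$ is a product of linear factors over $\Bbbk$ for all $1\le m\le t$. Then $\cHs=\cH_S$, and the following hold.
\begin{enumerate}
\item If $\epsilon_R$ is extremal over $Q$, then $\beta^{Q[z]}_{i,j}(S/J)\le\beta^{Q[z]}_{i,j}(S/\epsilon_S(J))$ for all $S$-ideals $J$ and all $i,j$.
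\item If $\epsilon_R$ is totally extremal over $Q$, then $\epsilon_S$ is totally extremal over $Q[z]$.
\item If $\epsilon_R$ is totally extremal over $R$, then $\epsilon_S$ is totally extremal over $S$.
\end{enumerate}
\end{theorem}

The linear factors need not be distinct. So every algebraically closed field is allowed, and every field is allowed if $t=2$ or $t=\infty$.

We first express Betti numbers in terms of the coefficient ideals. Let $S'=Q[z]$, or let $S'=Q[z]/(z\psi)$ with $\psi$ homogeneous and monic in $z$. Then $Q=S'/(z)$ has an $S'$-free resolution $G$. In the first case $G$ is the Koszul complex on $z$. In the second it is the periodic complex whose differentials are $z,\psi,z,\psi,\dots$ (see~\cite{Eis80}). Since $F\otimes_QG$ is an $S'$-free resolution of $\Bbbk$, every bounded complex $M$ of finitely generated graded $S'$-modules satisfies
\begin{equation}\label{eq:change}
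P^{S'}_M=P^Q_{G\otimes_{S'}M}.
\end{equation}
For a complex $\cJ$ of multigraded ideals, put $\cJ_{\co i}=\bigoplus_aJ^a_{\co i}e_a$ and
\[
\cM(\cJ)=\bigoplus_a\frac{J^a\cap zS}{zJ^a}\,e_a\;\simeq\bigoplus_{0<i<t}\bigl(\cJ_{\co i}/\cJ_{\co{i-1}}\bigr)(-i).
\]

\begin{lemma}\label{lem:decomp}
Let $\cJ$ be a complex of multigraded $S$-ideals. Then
\[
P^{Q[z]}_{\cJ}=P^Q_{\cJ_{\co0}}+P^Q_{\cM(\cJ)}+sT^tP^Q_{\cJ_{\co{t-1}}},
\]
where the last term is omitted if $t=\infty$. If $t$ is finite, then
\[
P^S_{\cJ}=P^R_{\cJ_{\co0}}+\frac{P^R_{\cM(\cJ)}+sT^tP^R_{\cone(\cJ_{\co0},\cJ_{\co{t-1}})}}{1-s^2T^t}.
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:change} and split $G\otimes\cJ$ according to the degree in $z$. Over $Q[z]$, the summand of degree $0$ is $\cJ_{\co0}$. The summand of degree $i$, for $0<i<t$, is $\cone(\cJ_{\co{i-1}},\cJ_{\co i})(-i)$, which is quasi-isomorphic to $(\cJ_{\co i}/\cJ_{\co{i-1}})(-i)$. The summand of degree $t$ is $\cJ_{\co{t-1}}(-t)$, shifted homologically by one.

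Over $S$, the module $G_{2h}$ is generated in degree $ht$ and $G_{2h+1}$ in degree $ht+1$. The summand of degree $0$ is again $\cJ_{\co0}$. The summand of degree $ht+i$, for $h\ge0$ and $0<i<t$, is $\cone(\cJ_{\co{i-1}},\cJ_{\co i})(-ht-i)$, shifted by $2h$. The summand of degree $ht$, for $h\ge1$, is $\cone(\cJ_{\co0},\cJ_{\co{t-1}})(-ht)$, shifted by $2h-1$. Adding up gives the two formulas.
\end{proof}

\subsection*{Stabilization}
We regard $S$ as a free $R$-module with basis $\{z^i\}_{0\le i<t}$. Let $Z$ be multiplication by $z$. Let $E_{j,k}$ be the $R$-linear map that sends $z^k$ to $z^j$ and the other basis elements to zero. Given a complex of $S$-ideals $\cJ$, let $\cE(\cJ)$ be the ring of degree-preserving $R$-linear endomorphisms of $S$ that map every $J^a$ into itself. Throughout this subsection $S'$ is $Q[z]$ or $S$.

\begin{lemma}\label{lem:deform}
Let $\phi$ be a degree-preserving $R$-linear automorphism of $S$ such that
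\[
\phi^{-1}Z\phi=UZV+\sum_hl_hN_h ,
\]
where the $l_h$ are finitely many elements of $R_1$, the $N_h$ lie in $\cE(\cJ)$, and $U,V$ are units of $\cE(\cJ)$, of determinant $1$ if $t$ is finite. Then $\phi(\cJ)=\bigoplus_a\phi(J^a)e_a$ is a complex of $S$-ideals, and $P^{S'}_{\phi(\cJ)}=P^{S'}_{\cJ}$.
\end{lemma}

\begin{proof}
The map $Z'=\phi^{-1}Z\phi$ preserves each $J^a$, so $\phi(J^a)$ is an ideal. Moreover $\phi(\cJ)$ is isomorphic to $\cJ$ with $z$ acting as $Z'$.

Let $S'=Q[z]$. By \eqref{eq:change}, the series $P^{S'}_{\phi(\cJ)}$ is determined by the ranks, in all bidegrees, of the map induced by $Z'$ on $\tor^Q(\cJ,\Bbbk)$. On this module the $l_h$ act as zero, and $U$ and $V$ act as automorphisms. So $Z'$ and $Z$ have the same ranks.

Now let $S'=S$ with $t$ finite. Take new variables $y=(y_h)$ of degree one, and put
\[
Y=UZV+\sum_hy_hN_h,\qquad \chi=\det(z\cdot\mathrm{id}-Y)\in R[y,z].
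\]
The polynomial $\chi$ is homogeneous and monic in $z$. By the Cayley--Hamilton theorem, $\cJ[y]=\cJ\otimes_RR[y]$, with $z$ acting as $Y$, is a complex of graded modules over $\widetilde S=R[y,z]/(\chi)$. For any $c_h\in R_1$, the forms $y_h-c_h$ are a regular sequence on the terms of $\cJ[y]$. They are also regular on $\widetilde S$, which is free over $R[y]$. Hence reducing both the ring and the complex modulo these forms does not change Betti numbers.

For $c_h=l_h$ we obtain the complex $\phi(\cJ)$ over the ring $S$, because $Z'$ has characteristic polynomial $z^t$. For $c_h=0$ we obtain $\cJ$, with $z$ acting as $UZV$, over $R[z]/(\chi_0)$, where $\chi_0$ is the characteristic polynomial of $UZV$. Since $\det Z=0$, we have $\chi_0=z\psi$, and $(-1)^{t-1}\psi(UZV)$ is the adjugate of $UZV$. The adjugate of $Z$ is $(-1)^{t-1}Z^{t-1}$, so
\[
\psi(UZV)=V^{-1}Z^{t-1}U^{-1}.
\]
By \eqref{eq:change}, we are computing the Betti numbers over $R$ of the periodic complex of copies of $\cJ$ with maps $UZV$ and $V^{-1}Z^{t-1}U^{-1}$. The periodic complex with maps $Z$ and $Z^{t-1}$, which computes $P^S_{\cJ}$, is isomorphic to it, by $U$ in even positions and $V^{-1}$ in odd positions.
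\end{proof}

The next proposition does not involve embeddings.

\begin{proposition}\label{prop:stabilize}
Let $R$, $t$ and $\Bbbk$ satisfy the assumptions of Theorem~\ref{thm:main}. Let $\cJ$ be a complex of $S$-ideals, all of which contain $\fm_S^D$ for some $D$. Then $\cJ$ is dominated over $S'$ by a complex of $z$-stable ideals.
\end{proposition}

\begin{proof}
Put
\[
w(\cJ)=\sum_a\sum_{i=1}^D\dim_\Bbbk S/(J^a+(z^i)).
\]
Use the degree in $z$ as the weight in Remark~\ref{rem:initial}. Then $\In(\cJ)$ is multigraded, dominates $\cJ$, and has the same value of $w$. We may therefore assume that $\cJ$ is multigraded and that no complex dominating it has a smaller value of $w$. We show that all $J^a$ are then $z$-stable. Write $\cE=\cE(\cJ)$.

Fix $x\in R_1$. Call a pair $(j,k)$ with $0\le j<k<t$ \emph{bad} if $x^{k-j}E_{j,k}\notin\cE$, that is, if $x^{k-j}J^a_{\co k}\not\subseteq J^a_{\co j}$ for some $a$. Suppose that $(j,k)$ is bad and that $\phi$ is a map as in Lemma~\ref{lem:deform} with these properties:
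\begin{itemize}
\item $\phi(z^i)$ is monic of degree $i$ in $z$ for all $i$, and equals $z^i$ for $i\le j$;
\item $\phi(z^k)\equiv cx^{k-j}z^j\pmod{z^{j+1}}$ for some non-zero $c\in\Bbbk$.
\end{itemize}
Then $\phi$ maps $\bigoplus_{h<i}Rz^h$ bijectively to itself. So the image of $\phi(J^a)$ in $S/(z^i)$ has dimension at least that of the image of $J^a$. For $i=j+1$, the image of $\phi(J^a)$ contains both the image of $J^a$ and $x^{k-j}J^a_{\co k}z^j$, so it is strictly larger for some $a$. For this $a$ we have $J^a_{\co j}\ne R$, whence $j+1\le D$. Thus $w(\phi(\cJ))<w(\cJ)$, although $\phi(\cJ)$ dominates $\cJ$. It therefore suffices to construct such a map $\phi$ whenever some $J^a$ is not $z$-stable.

If $t=\infty$, choose $x$ for which some pair $(j,j+1)$ is bad. Set $\phi(z^i)=z^i$ for $i\le j$ and $\phi(z^i)=z^{i-1}(z-x)$ for $i>j$. Then $\phi^{-1}Z\phi=Z+xE_{j,j}$, as required.

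Let $t$ be finite, and let $x_1,\dots,x_n$ be as in $(\mathrm N_t)$. Take the least $r$ such that some pair $(i-1,i)$ is bad for $x=x_r$. Among the pairs $(j,k)$ that are bad for $x$ and satisfy $k-j+1\le e_r$, choose one for which $m=k-j+1$ is largest. Write $X^m-1=\prod_{h=j}^k(X-\zeta_h)$, and define
\[
\phi(z^i)=z^j\prod_{h=j}^{i-1}(z-\zeta_hx)\quad\text{for } j\le i\le k,\qquad \phi(z^i)=z^i\quad\text{otherwise}.
\]
The two listed properties hold, because the $\zeta_h$ are non-zero. For $j\le i<k$ we have $(z-\zeta_ix)\phi(z^i)=\phi(z^{i+1})$, while $(z-\zeta_kx)\phi(z^k)=z^{k+1}-x^mz^j$. Hence
\[
\phi^{-1}Z\phi=Z-x^mE_{j,k}+x\Delta,\qquad\text{where }\Delta=\sum_{i=j}^k\zeta_iE_{i,i}\in\cE .
\]
It remains to bring $Z-x^mE_{j,k}$ into the form required by Lemma~\ref{lem:deform}.

Suppose that $m=e_r$. By $(\mathrm N_t)$ we can write $x^m=\sum_hl_hg_h$, where $l_h\in R_1$ and $g_h$ is a monomial of degree $k-j$ in $x_1,\dots,x_{r-1}$. By the choice of $r$, each $g_hE_{j,k}$ lies in $\cE$. So we can take $U=V=1$.

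Suppose that $m<e_r$. Then $m<t$, so $j>0$ or $k<t-1$. If $j>0$, then $(j-1,k)$ is not bad, by the maximality of $m$. So $N=x^mE_{j-1,k}$ lies in $\cE$, and $Z-x^mE_{j,k}=Z(1-N)$. If $k<t-1$, then likewise $N=x^mE_{j,k+1}$ lies in $\cE$, and $Z-x^mE_{j,k}=(1-N)Z$. In both cases $1-N$ has determinant $1$ and inverse $1+N\in\cE$.
\end{proof}

\subsection*{Complexes of $z$-stable ideals}
In this subsection $\Bbbk$ is arbitrary and $(\mathrm N_t)$ is not assumed. For $Q=A$ and the complex $J\to S$, part (i) below gives \cite[Theorem~3.1]{CK14}.

\begin{proposition}\label{prop:stable}
Let $\cJ$ be a complex of $z$-stable $S$-ideals, and let $\cL=\epsilon_S(\cJ)$.
\begin{enumerate}
\item Suppose that $P^Q_{\cI}\preccurlyeq P^Q_{\epsilon_R(\cI)}$ for $\cI=\cJ_{\co0}$ and, if $t$ is finite, for $\cI=\cJ_{\co{t-1}}$. Then $P^{Q[z]}_{\cJ}\preccurlyeq P^{Q[z]}_{\cL}$.
\item If $t$ is finite and $\epsilon_R$ is totally extremal over $R$, then $P^S_{\cJ}\preccurlyeq P^S_{\cL}$.
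\end{enumerate}
\end{proposition}

\begin{proof}
In (ii) we take $Q=R$. Write $P$ for $P^Q$ and $\Phi$ for $P^Q_\Bbbk$. Put $\cJ'_{\co i}=\epsilon_R(\cJ_{\co i})$. By \eqref{eq:ends} we have $\cL_{\co0}\subseteq\cJ'_{\co0}$ and $\cJ'_{\co{t-1}}\subseteq\cL_{\co{t-1}}$. Set
\[
\delta_{a,d}=\dim\bigl(J'^a_{\co0}/L^a_{\co0}\bigr)_d,\qquad
\gamma_{a,d}=\dim\bigl(L^a_{\co{t-1}}/J'^a_{\co{t-1}}\bigr)_{d-t}.
\]
If $t=\infty$, we set $\gamma_{a,d}=0$ and omit everything that involves the index $t-1$. Since $H_{J^a}=H_{L^a}$,
\begin{equation}\label{eq:dims}
\dim(J^a\cap zS)_d=\dim(L^a\cap zS)_d-\delta_{a,d},\qquad
\dim zJ^a_{d-1}=\dim zL^a_{d-1}+\gamma_{a,d}.
\end{equation}

\emph{Step 1: a choice of bases.}
In a list of vectors $v_1,v_2,\dots$, call $v_i$ \emph{new} if it is not in the span of its predecessors. For subspaces $W_1,W_2,\dots$ of another vector space, we have
\begin{equation}\label{eq:greedy}
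\sum_iW_i\otimes v_i\supseteq\bigoplus_{v_i\text{ new}}W_i\otimes v_i,\qquad\text{with equality if } W_1\supseteq W_2\supseteq\cdots .
\end{equation}
Fix $p$ and $d$. For each $a$ with $|a|=p$, attach the space $L^a_d$ to the vector $\partial e_a$. For each $b$ with $|b|=p-1$, attach the space $S_1L^b_{d-1}$ to the vector $e_b$. By Theorem~\ref{thm:CK}(iii), we can list all these vectors so that the attached spaces decrease weakly, and so that the spaces $L^b_{d-1}$ also decrease weakly along the $e_b$. Let $X_{p,d}$ be the set of those $a$ for which $\partial e_a$ is new. Let $Y_{p,d}$ be the set of those $b$ for which $e_b$ is \emph{not} new. Define
\begin{align*}
\delta&=\sum_{a,d}\delta_{a,d}s^{|a|}T^d, &
\delta'&=\sum_{p,d}\sum_{a\in X_{p,d}}\delta_{a,d}s^{p-1}T^d, &
\alpha&=\delta-(1+s)\delta',\\
\gamma&=\sum_{a,d}\gamma_{a,d}s^{|a|}T^d, &
\gamma'&=\sum_{p,d}\sum_{b\in Y_{p,d}}\gamma_{b,d}s^{p-1}T^d, &
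\alpha'&=\gamma-(1+s)\gamma'.
\end{align*}

For a complex $M$ of $Q$-modules, let $\bd(M)$ and $\cy(M)$ be the Hilbert series of the boundaries and of the cycles of $F\otimes M$. Then $\Phi H_M=\cy(M)+s\bd(M)$ and $P_M=\cy(M)-\bd(M)$, so
\begin{equation}\label{eq:ranks}
P_M=\Phi H_M-(1+s)\bd(M),\qquad sP_M=(1+s)\cy(M)-\Phi H_M .
\end{equation}
Fix a homogeneous basis of $F$, with $\Bbbk$-span $\overline F$. For a complex of $R$-ideals $\cI$ on $K$, we view $F\otimes_Q\cI$ as a subcomplex of $\overline F\otimes_\Bbbk R\otimes_\Bbbk K$. The differential is $\mathsf d=\mathsf d_F\pm\partial$. As $F$ is minimal, $\mathsf d_F$ multiplies the factor $R$ by elements of $\fm$.

\emph{Step 2: the middle terms.} We claim that
\begin{equation}\label{eq:middle}
P_{\cM(\cJ)}\preccurlyeq P_{\cM(\cL)}-\Phi(\alpha+\alpha').
\end{equation}
In internal degree $d$, the differential $\cM(\cJ)_p\to\cM(\cJ)_{p-1}$ has rank
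\[
\dim\Bigl(\sum_{|a|=p}(J^a\cap zS)_d\otimes\partial e_a+\sum_{|b|=p-1}zJ^b_{d-1}\otimes e_b\Bigr)-\sum_{|b|=p-1}\dim zJ^b_{d-1}.
\]
By \eqref{eq:greedy} this is at least
\[
\sum_{a\in X_{p,d}}\dim(J^a\cap zS)_d-\sum_{b\in Y_{p,d}}\dim zJ^b_{d-1}.
\]
For $\cL$ the corresponding bound is an equality. Indeed, $zL^b_{d-1}=S_1L^b_{d-1}\cap zS$ by $z$-stability, so the spaces involved are the intersections of the attached spaces with $zS$. By \eqref{eq:dims}, the Hilbert series of the boundaries of $\cM(\cJ)$ is therefore at least that for $\cM(\cL)$ minus $\delta'+\gamma'$. Also $H_{\cM(\cJ)}=H_{\cM(\cL)}-\delta-\gamma$. Both complexes are annihilated by $\fm$, so for each of them $P$ is $\Phi$ times the Hilbert series of the homology. This proves \eqref{eq:middle}.

\emph{Step 3: the coefficient of $z^0$.} We claim that
\begin{equation}\label{eq:bottom}
\bd(\cJ'_{\co0})-\bd(\cL_{\co0})\succcurlyeq\Phi\delta'.
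\end{equation}
Choose complements $U_{a,d}$ of $(L^a_{\co0})_d$ in $(J'^a_{\co0})_d$. It suffices to show that $\mathsf du\notin\mathsf d(F\otimes\cL_{\co0})$ for every non-zero
\[
u\in\overline F\otimes\bigoplus_{p,d}\bigoplus_{a\in X_{p,d}}U_{a,d}\,e_a .
\]
Suppose that $\mathsf du=\mathsf d\ell$ with $\ell\in F\otimes\cL_{\co0}$. Let $d$ be the least degree in $R$ that occurs in $u$, and compare the components in $\overline F\otimes R_d\otimes K$. Taking the coefficient of a suitable basis element of $\overline F$, we find $p$ and elements $u_a\in U_{a,d}$, not all zero, such that
\[
\sum_{a\in X_{p,d}}u_a\otimes\partial e_a\ \in\ \sum_{|a|=p}(L^a_{\co0})_d\otimes\partial e_a+\sum_{|b|=p-1}R_1(L^b_{\co0})_{d-1}\otimes e_b .
\]
The spaces on the right are the intersections of the attached spaces with $R$. By \eqref{eq:greedy}, the right side is the direct sum over the new vectors. Hence $u_a\in L^a_{\co0}$ for all $a\in X_{p,d}$, a contradiction.

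\emph{Step 4: the coefficient of $z^{t-1}$.} We claim that
\begin{equation}\label{eq:top}
T^t\bigl(\cy(\cL_{\co{t-1}})-\cy(\cJ'_{\co{t-1}})\bigr)\succcurlyeq\Phi\gamma'.
\end{equation}
Let $b\in Y_{p,d}$. Then $e_b$ is a combination of earlier new vectors. So there is $v_{b,d}\in K_p$, a combination of elements $e_a$ for which $\partial e_a$ precedes $e_b$, such that $\partial v_{b,d}-e_b$ is a combination of earlier vectors $e_{b'}$ with $b'\notin Y_{p,d}$. For these $a$ and $b'$ we have $S_1L^b_{d-1}\subseteq L^a_d$ and $L^b_{d-1}\subseteq L^{b'}_{d-1}$. Thus every $g\in(L^b_{\co{t-1}})_{d-t}$ satisfies $\fm g\subseteq L^a_{\co{t-1}}$ and $g\in L^{b'}_{\co{t-1}}$. It follows that, for $f\in\overline F$, the cycle
\[
\mathsf d(f\otimes g\otimes v_{b,d})\in\overline F\otimes R\otimes K
\]
lies in $F\otimes\cL_{\co{t-1}}$.

Let $f$ run through the basis of $\overline F$, let $p$, $d$ and $b\in Y_{p,d}$ vary, and let $g$ run through a basis of a complement of $(J'^b_{\co{t-1}})_{d-t}$ in $(L^b_{\co{t-1}})_{d-t}$. Take a non-trivial combination of the resulting cycles, and let $d$ be least among the terms that occur. Its component in $\overline F\otimes R_{d-t}\otimes K$ is a combination of the elements $f\otimes g\otimes\partial v_{b,d}$. For some $f$ and some $b\in Y_{p,d}$, the coefficient of $f\otimes e_b$ in this component is a non-zero element of the chosen complement. So these cycles are independent modulo $F\otimes\cJ'_{\co{t-1}}$, which proves \eqref{eq:top}.

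\emph{Step 5: conclusion.}
By \eqref{eq:ranks}, \eqref{eq:bottom} and \eqref{eq:top},
\begin{equation}\label{eq:endsP}
P_{\cJ'_{\co0}}\preccurlyeq P_{\cL_{\co0}}+\Phi\alpha,\qquad
sT^tP_{\cJ'_{\co{t-1}}}\preccurlyeq sT^tP_{\cL_{\co{t-1}}}+\Phi\alpha'.
\end{equation}
Under the hypothesis of (i), we may replace $\cJ'$ by $\cJ$ on the left sides. Adding \eqref{eq:middle} and using Lemma~\ref{lem:decomp}, we obtain (i).

For (ii), consider
\[
C_1=\cone(\cJ'_{\co0},\cJ'_{\co{t-1}})\ \supseteq\ C_2=\cone(\cL_{\co0},\cJ'_{\co{t-1}})\ \subseteq\ C_3=\cone(\cL_{\co0},\cL_{\co{t-1}}).
\]
After tensoring with $F$, the projection of a cone onto its shifted source maps boundaries onto boundaries. So \eqref{eq:bottom} gives $\bd(C_1)-\bd(C_2)\succcurlyeq s\Phi\delta'$. The cycles of Step~4 are cycles of $F\otimes C_3$ and are independent modulo $F\otimes C_2$. So $T^t(\cy(C_3)-\cy(C_2))\succcurlyeq\Phi\gamma'$. By \eqref{eq:ranks},
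\[
P_{C_1}\preccurlyeq P_{C_2}+s\Phi\alpha,\qquad sT^tP_{C_2}\preccurlyeq sT^tP_{C_3}+\Phi\alpha'.
\]
Total extremality gives $P_{\cJ_{\co0}}\preccurlyeq P_{\cJ'_{\co0}}$ and $P_{\cone(\cJ_{\co0},\cJ_{\co{t-1}})}\preccurlyeq P_{C_1}$. Together with \eqref{eq:middle}, \eqref{eq:endsP} and Lemma~\ref{lem:decomp}, this yields
\[
P^S_{\cJ}-P^S_{\cL}\preccurlyeq\Phi\Bigl(\alpha+\frac{-(\alpha+\alpha')+s^2T^t\alpha+\alpha'}{1-s^2T^t}\Bigr)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $t$ is finite, then $S$ is Artinian and Proposition~\ref{prop:stabilize} applies to every complex of ideals. In particular $\cHs=\cH_S$. If $t=\infty$, this equality is \cite[Lemma~4.1]{CK13}. In that case, adding $\fm_S^D$ to all the ideals of a complex $\cJ$ changes neither $\cJ$ nor $\epsilon_S(\cJ)$ in degrees less than $D$. It therefore preserves their Betti numbers in those degrees, and we may again assume that Proposition~\ref{prop:stabilize} applies.

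Thus $\cJ$ is dominated by a complex of $z$-stable ideals, which has the same image under $\epsilon_S$. Now apply Proposition~\ref{prop:stable}. For (i), take the complex $J\to S$; the complexes $\cI$ that occur then have the form $I\to R$. For $t=\infty$, assertion (iii) is the case $Q=R$ of (ii).
\end{proof}

We say that $R$ is \emph{of monomial type} if $\fa$ is the sum of a monomial ideal and the ideal of a toric ring $\Bbbk[\Sigma]$ defined by quadrics. Here the variables $x_1,\dots,x_n$ of $A$ correspond to the generators of the affine semigroup $\Sigma$. The case $\Sigma=\mathbb N^n$ gives all algebras defined by monomials.

\begin{corollary}\label{cor:monomial}
Let $R$ be of monomial type over any field, and let $t$ be finite. Then $\cHs=\cH_S$ if and only if $R$ satisfies $(\mathrm N_t)$. In that case, assertions \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold for every embedding $\epsilon_R$ and every $\Sigma$-graded $Q$, in particular for $Q=A$ and $Q=R$.
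\end{corollary}

\begin{proof}
Assume $(\mathrm N_t)$. The ring $S$ is finite-dimensional and graded by $\Sigma\times\mathbb N$, with components of dimension at most one. Choose a weight that separates these components. Given a complex of ideals, extend scalars to the algebraic closure, apply Proposition~\ref{prop:stabilize}, and take initial ideals. The resulting ideals are still $z$-stable. They are spanned by monomials, so they are defined over $\Bbbk$. Hence Proposition~\ref{prop:stabilize} holds over $\Bbbk$, and the proof of Theorem~\ref{thm:main} applies.

Conversely, assume that $\cHs=\cH_S$. Order the $x_r$ by a linear functional that separates the generators of $\Sigma$. If $x_r^2=x_ix_j$ in $\Bbbk[\Sigma]$ with $i,j\ne r$, then $\min(i,j)<r$, and we take $e_r=2$. Otherwise the toric ideal is contained in $(x_i:i\ne r)$. Then $R/(x_i:i\ne r)=\Bbbk[x_r]/(x_r^e)$, where $2\le e\le\infty$ and $x_r^e=0$ in $R$. Let $L$ be a $z$-stable ideal with $H_{S/L}=H_{\Bbbk[x_r]/(x_r^e)}$. If $z\in L$, then $R_1\subseteq L$, which is impossible because $L_1$ has codimension one. So $L_1=R_1$, and $(S/L)_t=0$. Thus $e\le t$, and we take $e_r=e$.
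\end{proof}

\begin{corollary}\label{cor:CL}
Let $\Bbbk$ be any field and let $2\le e_1\le\dots\le e_n\le\infty$. For $0\le c\le n$, put $Q^{(c)}=\Bbbk[x_1,\dots,x_n]/(x_1^{e_1},\dots,x_c^{e_c})$. The embedding $I\mapsto I^{\mathrm{lex}}$ for the ring $Q^{(n)}$ is totally extremal over each $Q^{(c)}$. In particular, for all ideals $I\subseteq J$ of $Q^{(n)}$ and all $c,i,j$,
\[
\beta^{Q^{(c)}}_{i,j}(J/I)\le\beta^{Q^{(c)}}_{i,j}(J^{\mathrm{lex}}/I^{\mathrm{lex}}).
\]
\end{corollary}

\begin{proof}
The embedding for the ring $\Bbbk$ fixes both of its ideals, so it is totally extremal. Adjoin the variables one at a time. At each stage the induced embedding is the lexicographic one \cite[Section~2]{CK14}, and $(\mathrm N_t)$ holds for finite $t=e_r$ because the exponents do not decrease. By Corollary~\ref{cor:monomial}, we may apply Theorem~\ref{thm:main}(iii) to the first $c$ variables and Theorem~\ref{thm:main}(ii) to the others.
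\end{proof}

When $J$ is the unit ideal, the case $c=0$ is the theorem of Mermin and Murai~\cite{MM11}, and the case $c=n$ in characteristic zero is that of Murai and Peeva~\cite{MP12}. The next two remarks concern the hypothesis of Theorem~\ref{thm:main}(iii).

\begin{remark}\label{rem:house}
An embedding need not be extremal over $A$~\cite{MM10}. Whether it is always extremal over $R$ was left open in \cite[Remark~2.5]{CK13} and \cite[Section~3]{CK14}. It is not. Let $R$ be the monomial quotient of $\Bbbk[x_1,\dots,x_5]$ in which $R_3=0$ and $R_2$ has the basis
\[
x_1x_2,\quad x_1x_5,\quad x_2x_4,\quad x_3x_4,\quad x_3x_5,\quad x_4x_5 .
\]
View these monomials as the edges of a graph. Deleting $x_1,x_2,x_3$ in turn leaves $4$, $3$ and $1$ edges, which is the most possible in each case. So lex ideals give an embedding. The ideal $(x_3)$ and the lex ideal $(x_1)$ both have Hilbert series $T+2T^2$. Their annihilators are $(x_1,x_2,x_3,x_4x_5)$ and $(x_1,x_3,x_4)$. Hence $\beta^R_{2,3}(R/(x_3))=1>0=\beta^R_{2,3}(R/(x_1))$.
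\end{remark}

\begin{remark}\label{rem:total}
The word ``totally'' cannot be deleted from both sides of Theorem~\ref{thm:main}(iii). Let $R=\Bbbk[x,y,w]/((x^2,y^2)+\fm^3)$. The initial segments of the ordered bases $x,y,w$ and $xw,xy,yw,w^2$ define an embedding. It is extremal over $R$, for two reasons. The Betti numbers of a proper ideal $I$ depend only on $I_1$ and $\dim I_2$. And $I_1$ can be moved to an initial segment by taking initial ideals and applying the automorphisms $x\leftrightarrow y$, $w\mapsto w+x$ and $w\mapsto w+y$.

Take $t=3$ and the $z$-stable ideal $J=(xy,xwz,xz^2)$. By Theorem~\ref{thm:CK} and \eqref{eq:ends}, $L=\epsilon_S(J)=(xw,xyz,xz^2)$. Lemma~\ref{lem:decomp} gives
\[
P^S_J-P^S_L=\frac{sT^3}{1-s^2T^3}\Bigl(P^R_{(x)/(xy)}-P^R_{(x)/(xw)}\Bigr).
\]
The two cyclic modules have annihilators $(x,y,w^2)$ and $(x,w)$. So $\beta^S_{2,6}(J)=\beta^S_{2,6}(L)+1$.
\end{remark}

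\section{Extending the embedding does not suffice}

By Corollary~\ref{cor:monomial}, for rings of monomial type the equality $\cHs=\cH_S$ is enough to carry extremality from $R$ to all ideals of $S$. We now show that this fails for general rings.

\begin{theorem}\label{thm:counter}
Let $\Bbbk=\QQ$ or $\Bbbk=\CC$, and let $t=2$. There is a standard graded $\Bbbk$-algebra $R$, with an embedding that is extremal over $A$, such that $\cHs=\cH_S$ and
\[
\beta^B_{2,3}(S/J)>\beta^B_{2,3}(S/\epsilon_S(J))
\]
for some $S$-ideal $J$.
\end{theorem}

The example over $\QQ$ relies only on Corollary~\ref{cor:CL}. The example over $\CC$ uses the lex-plus-powers theorem of the preprint~\cite{OAI26}, which is not used anywhere else.

In both examples $R=\widehat R/\fm^3$, where $\widehat R$ is defined by quadrics. Let $n=\dim R_1$. For a form $f\in\widehat R$, let $\nu(f)$ be the dimension of the space of linear forms that annihilate $f$ in $\widehat R$. For a subspace $W\subseteq R_2$, let $\kappa_i(W)=\beta^A_{i,i+2}(R/W)$. This is the dimension of the cokernel of the Koszul map
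\begin{equation}\label{eq:koszul}
\textstyle\bigwedge^{i+1}R_1\otimes R_1\longrightarrow\bigwedge^iR_1\otimes R_2/W .
\end{equation}
In $\Bbbk[y_1,\dots,y_N]/(y_1^2,\dots,y_N^2)$, a non-zero quadric is annihilated by at most two independent linear forms, as one sees from its initial monomial. We use this in both examples.

\begin{lemma}\label{lem:criterion}
Let $(V_r)$ and $(W_r)$ be complete flags in $R_1$ and $R_2$, indexed by dimension. Put $h_r=\dim R_2/R_1V_r$. Suppose that:
\begin{enumerate}
\item each $R_1V_r$ belongs to the second flag, and $\dim R_2/R_1V\le h_r$ for all $V\subseteq R_1$ of dimension $r$;
\item $h_1<h_0$, and $h_r-h_{r+1}\le n-r-1$ for $0\le r<n$;
\item there is a non-zero $x\in R_1$ such that $\nu(q)\le\nu(x)$ for all non-zero $q\in R_2$;
\item $\kappa_i(W)\le\kappa_i(W_r)$ for all $i$ and all $W\subseteq R_2$ of dimension $r$.
\end{enumerate}
Then $R$ and $J=(xz)$ have the properties stated in Theorem~\ref{thm:counter}.
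\end{lemma}

\begin{proof}
By (i), the flags define an embedding. For a proper ideal $I$ we have $\beta^A_{i,i}(R/I)=\binom{\dim I_1}{i}$ and $\beta^A_{i,i+2}(R/I)=\kappa_i(I_2)$. The alternating sum $\beta_{j,j}-\beta_{j-1,j}+\beta_{j-2,j}$ depends only on $H_I$, and there are no other Betti numbers. So the embedding is extremal over $A$, by (iv).

Given $H\in\cH_S$, choose a multigraded ideal $I=I_{\co0}\oplus I_{\co1}z$ with Hilbert series $H$ and with $\dim I_{\co1}$ minimal. Suppose that $I$ is not $z$-stable, and choose $l\in R_1$ with $lI_{\co1}\not\subseteq I_{\co0}$. If $I_{\co1}\ne R$, then $l^2I_{\co1}=0$. So
\[
(I_{\co0}+lI_{\co1})\oplus\bigl(I_{\co1}\cap(I_{\co0}:l)\bigr)z
\]
is an ideal. It has Hilbert series $H$, which contradicts minimality. If $I_{\co1}=R$, then $H_{S/I}=1+(n-r)T+hT^2$ with $r<n$ and
\[
h\le h_r\le h_{r+1}+n-r-1=\dim(S/V_{r+1}S)_2 .
\]
So some multigraded ideal whose linear part is $V_{r+1}$ has Hilbert series $H$. It does not contain $z$, which again contradicts minimality. Thus $\cHs=\cH_S$.

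If an $S$-ideal $I$ has $I_1=0$ and $I_2=\Bbbk q\neq0$, then $\beta^B_{2,3}(S/I)-\beta^B_{2,3}(S)$ is the dimension of the space of linear forms that annihilate $q$ in $\widehat R[z]/(z^2)$. For $J=(xz)$ this is $\nu(x)+1$. Since $h_1<h_0$, no non-zero linear form annihilates $R_1$. So the quadric $q$ in the $z$-stable ideal $\epsilon_S(J)$ lies in $R_2$, and for it the dimension is $\nu(q)\le\nu(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter} for $\Bbbk=\QQ$]
Let $\Omega$ be a number field of degree $10$ whose Galois closure has the symmetric group $\mathfrak S_{10}$ as its Galois group. Put
\[
C=\QQ+\tau\,\Omega[\tau],\qquad D=\QQ[y_1,\dots,y_{20}]/(y_1^2,\dots,y_{20}^2),\qquad \widehat R=(C\otimes_\QQ D)/(C_1D_1),
\]
where $\deg\tau=1$. The ring $C$ is a domain. Over $\overline\QQ$ it becomes $\overline\QQ[x_1,\dots,x_{10}]/(x_ix_j:i\ne j)$, and the Galois group permutes the $x_j$. We have $n=30$ and $\widehat R_d=C_d\oplus D_d$ for $d\ge1$. In degrees $d=1,2$, take any complete flag of $C_d$ and continue it by the monomials of $D_d$ in lexicographic order. We check the conditions of Lemma~\ref{lem:criterion}.

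Give weight $0$ to $C$ and weight $2^i$ to $y_i$. By Remark~\ref{rem:initial}, it suffices to check (i) and (iv) for subspaces $V=V_C\oplus V_D$ and $W=W_C\oplus W_D$, with $V_D$ and $W_D$ spanned by monomials.

We have $h_0=200$, $h_r=190$ for $1\le r\le10$, and $h_r=\binom{30-r}2$ for $r\ge10$. This gives (ii). If $V_C\ne0$, then $\dim R_2/R_1V=\binom{20-\dim V_D}2\le h_r$. If $V_C=0$, then $\dim R_2/R_1V=10+\binom{20-r}2\le h_r$. This gives (i). Non-zero elements of $C_1$ and $C_2$ have $\nu=20$, and the quadrics outside $C_2$ have $\nu\le12$. This gives (iii).

We turn to (iv). The map \eqref{eq:koszul} is a direct sum of two maps, with coefficients in $C$ and in $D$. Accordingly, $\kappa_i(W)=\kappa^C_i(W_C)+\kappa^D_i(W_D)$. Over $\overline\QQ$, index the usual basis $\omega_\sigma$ of $\bigwedge^iR_1$ by the sets $\sigma$ of $i$ variables. The image of the first map is spanned by the $\omega_\sigma\otimes x_j^2$ with $x_j\notin\sigma$. The Pl\"ucker coordinates of $W_C$ in the basis $\{x_j^2\}$ are permuted transitively, up to sign, by the Galois group. So none of them vanishes, and
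\begin{equation}\label{eq:kappaC}
\kappa^C_i(W_C)=\sum_{|\sigma|=i}\max\bigl(0,\ |\sigma\cap\{x_1,\dots,x_{10}\}|-\dim W_C\bigr).
\end{equation}

Suppose that $r<10$. By \eqref{eq:kappaC}, it suffices to compare $W$ with any space of dimension $r$ between $W_C$ and $C_2$. Both are obtained from $W_C$ by adding quadrics one at a time. Adding $q$ to a space $W'$ changes $\kappa_i$ by $\eta_i-\binom ni$, where $\eta_i$ is the dimension of the space of $\omega\in\bigwedge^iR_1$ such that $\omega\otimes q$ is a Koszul boundary for $\widehat R/(W')$.

If $q\in C_2$, write $q=ll'$ with $l,l'\in C_1$. For $\omega\in\bigwedge^iD_1$, the element $\omega\otimes q$ is the boundary of $(l\wedge\omega)\otimes l'$. So $\eta_i\ge\binom{20}i$. If $q$ is a monomial of $W_D$, then at most $8$ monomials were added before it. So $N=((W'):_{\widehat R}q)_1$ has dimension at most $10+2+8$. The element $\omega\otimes q$ is a cycle only if $\omega\in\bigwedge^iN$, so $\eta_i\le\binom{20}i$. This proves (iv) for $r<10$.

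Suppose that $r\ge10$. Then $R/W_r$ is defined by a lex ideal plus the squares of the variables. If $W_C\ne0$, it contains an element $\sum a_jx_j^2$ with all $a_j\ne0$. Over $\overline\QQ$ this is the square in $C$ of each of the forms $\sum\pm\sqrt{a_j}\,x_j$, and these forms span $C_1$. So, over $\overline\QQ$, the ideal of $R/W$ contains the squares of a basis of linear forms. Corollary~\ref{cor:CL} with $c=0$ gives (iv).

If $W_C=0$, then \eqref{eq:kappaC} gives $\sum_i\kappa^C_i(0)s^i=10s(1+s)^{29}$. Replace $C$ by
\[
C'=\QQ[x_1,\dots,x_{10}]/\bigl((x_1^2,\dots,x_5^2)+(x_6,\dots,x_{10})\fm\bigr).
\]
This does not change the Hilbert function of $R/W$, and Corollary~\ref{cor:CL} applies to the new quotient. So it suffices to show that $\kappa_i^C(0)\le\kappa_i^{C'}(0)$. We have $\sum_i\kappa^{C'}_i(0)s^i=(1+s)^{25}\sum_i\beta_{i,i+2}s^i$, where the $\beta_{i,j}$ are the Betti numbers of $\QQ[x_1,\dots,x_5]/((x_1^2,\dots,x_5^2)+\fm^3)$ over $\QQ[x_1,\dots,x_5]$. The identity
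\[
(1+5T+10T^2)(1-T)^5=1-5T^2-10T^3+55T^4-76T^5+45T^6-10T^7
\]
shows that
\[
\sum_i\beta_{i,i+2}s^i\succcurlyeq10s+55s^2+76s^3+45s^4+10s^5\succcurlyeq10s(1+s)^4 .\qedhere
\]
\end{proof}

For the second example we need the following case of \cite[Theorem~1.1]{OAI26}. \emph{If an ideal $I\subseteq\CC[x_1,\dots,x_n]$ contains a regular sequence of $n$ quadrics, then there is a lex ideal $L$ such that $L+(x_1^2,\dots,x_n^2)$ has the Hilbert function of $I$, and the graded Betti numbers of this ideal are at least those of $I$.}

\begin{proof}[Proof of Theorem~\ref{thm:counter} for $\Bbbk=\CC$]
Let $A=\CC[x,y_1,\dots,y_7]$. Let $g_1,g_2,g_3$ be general linear forms, and set
\[
g_4=g_1+y_5-y_2,\qquad g_5=g_2+y_4-y_1,\qquad g_6=g_7=0,\qquad f_i=y_i^2+xg_i .
\]
Let $\ff=(f_1,\dots,f_7)$, and let $U_0$ be the span of $y_1+\dots+y_5$, $y_6$ and $y_7$. Put $\widehat R=A/(\ff+(xU_0))$. The form $x$ is a non-zerodivisor modulo $\ff$. So for every subspace $U\subseteq A_1$ there is an exact sequence
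\begin{equation}\label{eq:link}
0\longrightarrow\frac{A}{\ff+(U)}(-1)\xrightarrow{\ x\ }\frac{A}{\ff+(xU)}\longrightarrow\frac{A}{(x,y_1^2,\dots,y_7^2)}\longrightarrow0 .
\end{equation}

We claim that $C=A/(\ff+(U_0))$ is Artinian, and that a product of two non-zero linear forms of $C$ is non-zero. Work in the polynomial ring $A/(U_0)$, where $x$ and any four of $y_1,\dots,y_5$ are coordinates. The $f_i$ have no non-trivial common zero with $x=0$. In the chart $x=1$, the equations $f_4=f_1$ and $f_5=f_2$ define a surface. The polynomials $f_1,f_2,f_3$ have general constant terms, so they have no common zero on it. Thus $C$ is Artinian.

For distinct $i,j\le5$, the forms $g_i$ and $g_j$ are independent modulo $x,y_i,y_j$. For the pairs $\{1,4\}$ and $\{2,5\}$ this holds because $g_j-g_i$ is non-zero in that two-dimensional quotient; the other pairs are general. Now suppose that $\sum_{i\le5}c_if_i=ll'\ne0$. Then $\sum c_iy_i^2$ has rank at most two. If exactly three or four of the $c_i$ were non-zero, the rank would be three or four, and if all five were, it would be at least three. So only two coefficients $c_i,c_j$ can be non-zero. Then $l$ and $l'$ lie in the span of $x,y_i,y_j$, and hence so does $c_ig_i+c_jg_j$. This contradiction proves the claim.

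Choose a flag $U_0\subset U_1\subset\dots\subset U_5=A_1$ as follows. Let $U_2$ be spanned by $U_0$, $y_4-y_1$ and $y_5-y_2$. Then $A/(\ff+(U_2))$ is defined by a regular sequence of three quadrics in three variables. Some non-zero combination of them is a product of linear forms; add one factor to $U_2$ to obtain $U_3$. Choose $U_1$ and $U_4$ arbitrarily. For $2\le r\le5$, the ring $A/(\ff+(U_r))$ is then a complete intersection with Hilbert series $(1+T)^{5-r}$.

Let $V_r$ be spanned by the first $r$ of the variables $x,y_1,\dots,y_7$. For $r\le5$, let $W_r$ be the image of $xU_r$ in $R_2$. Continue the flag by the squarefree quadratic monomials in the $y_i$, in lexicographic order.

We have $h_0=26$ and $h_r=\binom{8-r}2$ for $r\ge1$, which gives (ii). For $V$ of dimension $r$, the ring $\widehat R/(V)$ is Artinian, so it is defined by at least $8-r$ independent quadrics in $8-r$ variables. This gives (i). By \eqref{eq:link} and the claim, $\nu(x)=3$ and $\nu(q)=3$ for all non-zero $q\in xR_1$. Any other quadric is non-zero modulo $(x,y_1^2,\dots,y_7^2)$, so it has $\nu\le1+2$. This gives (iii).

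For (iv), put $\lambda_i(W)=\beta^A_{i+1,i+2}(\widehat R/(W))=\beta^A_{i+1,i+2}(R/W)$. The difference $\kappa_i(W)-\lambda_i(W)$ depends only on $i$ and $\dim W$, so we may compare the $\lambda_i$ instead. The long exact sequence of \eqref{eq:link} gives
\[
\lambda_i(W_r)=\binom{3+r}{i+1}\qquad\text{for } i\ge2 \text{ and } 0\le r\le5 .
\]
The numbers $\lambda_0$ and $\lambda_1$ are determined by the Hilbert series of $\widehat R/(W_r)$, which is $(1+T)^7+T(1+T)^{5-r}$ for $2\le r\le5$. The same computation, with all $g_i=0$, applies to the lex-plus-squares ideal
\[
(y_1^2,\dots,y_7^2)+x\,(x,y_1,\dots,y_{r+2})
\]
and gives the same numbers. For $r\ge5$, the ring $R/W_r$ is itself defined by a lex-plus-squares ideal. Since $\widehat R$ is Artinian, its ideal contains a regular sequence of eight quadrics. So the theorem quoted above proves (iv) for $r\ge2$.

Finally let $r=1$ and $W=\CC q$. The exact sequence
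\[
0\longrightarrow\bigl(\widehat R/(0:q)\bigr)(-2)\longrightarrow\widehat R\longrightarrow\widehat R/(q)\longrightarrow0
\]
gives $\lambda_i(W)\le\lambda_i(0)+\binom{\nu(q)}i\le\lambda_i(0)+\binom3i$. The space $W_1$ attains this bound. For $i\le1$ this is because its generator has $\nu=3$, and for $i\ge2$ it is because $\binom4{i+1}=\binom3{i+1}+\binom3i$.
\end{proof}

\end{document}
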